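\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Kc}{K_{\mathrm c}}
\newcommand{\Kb}{K_{\mathrm b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Symmetry breaking for stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
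We show that the symmetry theorems of Gidas, Ni and Nirenberg and the monotonicity theorem in half-spaces are false for symmetric stable operators, for every order and every dimension $d\ge2$. The operators have smooth positive kernels, commute with the reflections in question and can be taken arbitrarily close to the fractional Laplacian. A single autonomous equation has exponentially many nonsymmetric positive solutions in large balls, infinitely many in $\R^d$, and a continuum of nonmonotone ones in a half-space.
\end{abstract}

\maketitle

\section{Introduction}

The method of moving planes, which goes back to Alexandrov and Serrin, turns the maximum principle into information on the shape of solutions to nonlinear equations. Write $x=(x',x_d)\in\R^{d-1}\times\R$. Let $f\in C^1([0,\infty))$ satisfy $f(0)=0>f'(0)$, and let $u$ be a bounded positive solution of $-\Delta u=f(u)$ in $\Omega$ which vanishes on $\partial\Omega$. Three statements are classical.
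\begin{enumerate}[(A)]
\item If $\Omega$ is a ball centered at the origin, then $u$ is even in $x_d$ and decreasing in $|x_d|$.
\item If $\Omega=\R^d$ and $u$ vanishes at infinity, then the same is true after a translation.
\item If $\Omega=\R^d_+:=\{x_d>0\}$, then $u$ is increasing in $x_d$.
\end{enumerate}
For (A) and (B) see Gidas, Ni and Nirenberg \cite{GNN1,GNN2} and Li and Ni \cite{LiNi}. For (C) see Dancer \cite{Dancer} and Berestycki, Caffarelli and Nirenberg \cite{BCN}. After a linear change of variables, the same proofs apply to every elliptic operator $-\sum a_{ij}\partial_i\partial_j$ with constant coefficients which commutes with the reflection $x_d\mapsto-x_d$.

The picture is the same for the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$. Birkner, L\'opez-Mimbela and Wakolbinger \cite{BLW} proved (A) for nonnegative increasing nonlinearities, and Jarohs and Weth \cite{JW} for general ones. Versions of (B) are due to Felmer, Quaas and Tan \cite{FQT}, Felmer and Wang \cite{FW} and Chen, Li and Li \cite{CLL}. Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} proved (C) for every $f\in C^1$. For recent developments see Chen, Guo and Wu \cite{CGW} and Shen and Xie \cite{SX}.

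The nonlocal counterparts of elliptic operators with constant coefficients are the symmetric stable operators. If the L\'evy measure has a density, they take the form
\begin{equation}\label{eq:operator}
A_Ku(x):=\text{p.v.}\int_{\R^d}\big(u(x)-u(x+h)\big)K(h)\di h,
\end{equation}
where $K\ge0$ is even and homogeneous of degree $-d-2s$. The fractional Laplacian corresponds to $K^\circ(h):=c_{d,s}|h|^{-d-2s}$. Much of its linear theory extends to all nondegenerate stable operators. Ros-Oton and Serra \cite{RS} proved interior and boundary regularity, and Grube and Hensiek \cite{GH} proved the maximum principle for distributional subsolutions under a very weak boundary condition.

Less is known about the nonlinear consequences of the maximum principle. Jarohs and Weth \cite[Theorem 1.1]{JW} obtained (A) under the assumption that
\begin{equation}\label{eq:JW}
K(h',h_d)\text{ is a strictly decreasing function of }|h_d|\text{ for every }h'.
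\end{equation}
Related results for operators with a monotonicity property of this kind are due to Luo and Xu \cite{LX} and, for $\sum_j(-\partial_j^2)^s$, to Du and Yang \cite{DY}. Condition \eqref{eq:JW} has no analogue for second order operators, where symmetry is enough. Moreover, a stable operator has no preferred length, and its kernel automatically decreases along rays. This raises the question whether (A)--(C) hold for
\begin{equation}\label{eq:problem}
A_Ku=f(u)\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Omega^c,
\end{equation}
whenever $K$ is even in $h_d$. We are not aware of an earlier answer. We prove that all three statements fail. By a solution of \eqref{eq:problem} we mean a bounded pointwise solution $u\in C(\R^d)\cap C^\infty(\Omega)$.

\begin{theorem}\label{th:main}
Let $d\ge2$, $s\in(0,1)$, $1<p<\frac{d+2s}{d-2s}$ and $\delta>0$. There exist a positive function $K\in C^\infty(\R^d\setminus\{0\})$, homogeneous of degree $-d-2s$ and depending only on $|h'|$ and $|h_d|$, and a function $f\in C^\infty([0,\infty))$ with $f(0)=0>f'(0)$, such that
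\begin{equation}\label{eq:close}
\norm{K-K^\circ}_{L^1(S^{d-1})}<\delta,\qquad \sup_{t\ge0}|f(t)-(t^p-t)|<\delta,
\end{equation}
and the following holds.
\begin{enumerate}[(a)]
\item There are $c,\varrho_0>0$ such that for every $\varrho\ge\varrho_0$ problem \eqref{eq:problem} has at least $2^{c\varrho}$ solutions in $\Omega=B_\varrho(0)$ which are not even in $x_d$. Each of them has at least $c\varrho$ local maxima.
\item For every $N\ge3$ problem \eqref{eq:problem} has at least $2^{N-2}$ solutions in $\Omega=\R^d$, distinct modulo translations, which belong to $H^s(\R^d)$, vanish at infinity and have at least $N$ local maxima. None of them is symmetric about a point or about a hyperplane $\{x_d=\lambda\}$.
\item Problem \eqref{eq:problem} has a continuum of solutions in $\Omega=\R^d_+$ which are not monotone in $x_d$. They tend to zero as $|x'|\to\infty$, so they are not one-dimensional either.
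\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}[(i)]
\item The solutions are chains of bumps on the $x_d$-axis. Each gap between neighboring bumps is either short or long, and the sequence of these two types can be prescribed freely.
\item In \cite[Theorem 1.1]{JW} the assumption \eqref{eq:JW} cannot be replaced by evenness in $h_d$, not even for smooth homogeneous kernels comparable to $K^\circ$.
\item By \eqref{eq:close}, the difference $A_K-(-\Delta)^s:H^{2s}(\R^d)\to L^2(\R^d)$ has norm at most $C\delta$. So (A)--(C) are not stable under perturbations of this kind.
\item The restriction $d\ge2$ is necessary, since for $d=1$ the operator \eqref{eq:operator} is a multiple of $(-\Delta)^s$.
\item In our construction the ratio of $\max K$ and $\min K$ on the sphere is large, and $f$ is not close to $t^p-t$ in $C^1$. The theorem makes no claim about kernels uniformly close to $K^\circ$ or about $f(t)=t^p-t$ itself.
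\end{enumerate}
\end{rem}

We describe the mechanism behind Theorem \ref{th:main}. Place two bumps of mass $m$ at $0$ and $Ra$, with $R$ large. To leading order they lower the energy by $m^2R^{-d-2s}K(a)$. By homogeneity this term always pulls them together. We switch it off by making $K$ very small near the axis. The next term comes from the overlap of the tails of the bumps. The tails have height $R^{-d-2s}$, and after rescaling they solve the algebraic equation $\beta(w)=mK+mK(\cdot-a)$, where $\beta$ describes $-f$ at this height. Their overlap lowers the energy by $R^{-d-4s}$ times
\begin{equation}\label{eq:heuristic}
\int_{\R^d}\Big[\Gamma\big(mK(x)+mK(x-a)\big)-\Gamma\big(mK(x)\big)-\Gamma\big(mK(x-a)\big)\Big]\di x,\qquad\Gamma'=\beta^{-1}.
\end{equation}
We let $K$ be large on a thin conical shell and choose $\beta$ such that the tails saturate there. For small $|a|$ the integral \eqref{eq:heuristic} is then essentially the volume of the intersection of two shells, and this volume \emph{grows} like $|a|^d$. In this range two positive bumps repel each other. At larger distances they attract each other, and in between there is an equilibrium.

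The framework of the proof is a finite-dimensional reduction in the tradition of Floer and Weinstein \cite{FlW}. It was carried out for the fractional Laplacian by D\'avila, del Pino and Wei \cite{DPW}, and it rests on the nondegeneracy theorem of Frank, Lenzmann and Silvestre \cite{FLS}. Ao, Musso, Pacard and Wei \cite{AMPW} balanced forces between bumps to obtain nonsymmetric solutions of an autonomous local equation. Their solutions change sign, and the repulsion comes from bumps of opposite sign. The new ingredient here is the repulsion \eqref{eq:heuristic} between positive bumps.

By scaling, part (a) can be stated in a fixed domain.

\begin{cor}\label{cor:ball}
Let $K$, $f$, $c$ and $\varrho_0$ be as in Theorem \ref{th:main}. For every $\lambda\ge\varrho_0^{2s}$ the problem $A_Ku=\lambda f(u)$ in $B_1(0)$, $u=0$ on $B_1(0)^c$, has at least $2^{c\lambda^{1/(2s)}}$ positive solutions which are not even in $x_d$.
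\end{cor}

\subsection{Outline}
Section \ref{sec:prelim} contains the ingredients. Proposition \ref{prop:gluing} sets up chains of bumps held in place by external forces. Proposition \ref{prop:design} constructs the kernel and the nonlinearity. Proposition \ref{prop:force} computes the external forces, uniformly in the number of bumps. In Section \ref{sec:proof} we make these forces vanish. Two linear lemmas are proven in Appendices \ref{app:A} and \ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

We fix $d,s,p$ as in Theorem \ref{th:main} and put $D:=d+2s>2$. We fix a radial function $\theta\in C_c^\infty(B_1(0);[0,1])$ with $\theta=1$ on $B_{1/2}(0)$ and write $\theta_r:=\theta(\cdot/r)$. From now on, a \emph{kernel} is a nonnegative function $K\in C^\infty(\R^d\setminus\{0\})$ which is homogeneous of degree $-D$ and depends only on $|h'|$ and $|h_d|$. For kernels and their differences, $\norm{\cdot}$ is the norm of $L^1(S^{d-1})$.

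The Fourier symbol of $A_K$ is $c_s\int_{S^{d-1}}|\xi\cdot h|^{2s}K(h)\di h$. Hence there is $\delta_0>0$ such that it is at least $\frac12|\xi|^{2s}$ whenever $\norm{K-K^\circ}\le\delta_0$. We consider $A_K$ only for such kernels. We use \cite[Theorem 1.1]{RS} in the following local form, which follows by a cutoff argument because $K$ is smooth. Let $v\in L^\infty(\R^d)$ solve $A_Kv=F$ in an open set in the sense of distributions. If $F\in L^\infty_{\rm loc}$, then $v\in C^s_{\rm loc}$ in this set. If $F\in C^\alpha_{\rm loc}$ and $\alpha,\alpha+2s\notin\mathbb N$, then $v\in C^{\alpha+2s}_{\rm loc}$.

Let $(Y_t)$ be the L\'evy process generated by $-A_K$. For an open convex set $\Omega$ we put
\[
G_\Omega F(x):=\mathbb E_x\int_0^{\tau_\Omega}e^{-t}F(Y_t)\di t,\qquad\tau_\Omega:=\inf\{t\ge0\,|\,Y_t\notin\Omega\}.
\]
The operator $G:=G_{\R^d}$ is the convolution with a probability density, which we also call $G$. For $K=K^\circ$ we write $G^\circ$.

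\begin{lemma}\label{lem:resolvent}
\begin{enumerate}[(i)]
\item The functions $G_\Omega F$ with $|F|\le1$ are bounded by $1$, vanish on $\Omega^c$ and are uniformly equicontinuous on $\R^d$. They solve $(A_K+1)G_\Omega F=F$ in $\Omega$ in the sense of distributions, and $|G_\Omega F-GF|\le\sup_{\Omega^c}|GF|$. If also $F\in L^2(\R^d)$, then $G_\Omega F\in H^s(\R^d)$.
\item $\norm{G-G^\circ}_{L^1(\R^d)}\to0$ as $\norm{K-K^\circ}\to0$.
\item $G[(1+|\cdot|)^{-D}]\le C(1+|\cdot|)^{-D}$, where $C$ depends only on $d$, $s$ and an upper bound for $K$ on $S^{d-1}$.
\end{enumerate}
\end{lemma}

Our bumps are modelled on the ground state of the fractional Laplacian.

\begin{theorem}[{\cite[Proposition 3.1, Theorem 3]{FLS}}]\label{th:FLS}
There is a positive, radially decreasing solution $Q\in H^{2s+1}(\R^d)\cap C^\infty(\R^d)$ of $(-\Delta)^sQ+Q=Q^p$ with $Q(x)\le C(1+|x|)^{-D}$, such that the null space of $(-\Delta)^s+1-pQ^{p-1}$ in $L^2(\R^d)$ is spanned by $\partial_1Q,\dots,\partial_dQ$.
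\end{theorem}

Let $X$ be the Banach space of bounded continuous functions on $\R^d$ which depend only on $|x'|$ and $x_d$. We define
\[
m:=\int_{\R^d}Q^p\di x,\qquad Z:=\theta\,\partial_dQ,\qquad\CV\phi:=pQ^{p-1}\phi+\Big(\int_{\R^d}\phi Z\di x\Big)Z.
\]

\begin{lemma}\label{lem:invertible}
The operator $I-G^\circ\CV$ is invertible on $X$.
\end{lemma}

Next we describe the positions of the bumps, in units of a large length $R$.

\begin{Def}[Chain]
Let $\Omega$ be $\R^d$, $\R^d_+$ or a ball $B_\varrho(0)$ with $\varrho\ge10$. Let $(t_0,t_{N+1})$ be the interval $\{t\,|\,te_d\in\Omega\}$. A \emph{chain} in $\Omega$ is a tuple $a=(a_1,\dots,a_N)$, $N\ge2$, of points $a_j=t_je_d$ whose gaps $r_k:=t_{k+1}-t_k$ satisfy
\[
r_1,\dots,r_{N-1}\in[\tfrac53,\tfrac94],\qquad r_0,r_N\in[\tfrac14,\infty].
\]
\end{Def}

The open $\frac14$-neighborhood of the segment $[a_1,a_N]$ is contained in $\Omega$. We put $\Sigma_0:=\partial\Omega$ and $\Sigma_k:=\partial\Omega\cup\{2x_d=t_k+t_{k+1}\}$ for $1\le k<N$. To obtain estimates which do not depend on $N$, we use the weights
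\[
\omega(x):=\sum_{j=1}^N(1+|x-a_j|)^{-d-s},\qquad\varpi_k(x):=(1+\dist(x,\Sigma_k))^{-1-s},
\]
with $\varpi_k:=0$ if $\Sigma_k$ is empty. Both change at most by a bounded factor on balls of radius one.

\begin{lemma}\label{lem:weights}
There is $C=C(d,s)$ such that for all chains, $0\le k<N$, $x\in\R^d$ and $t\ge0$
\[
\sum_{j:\,|x-a_j|\ge t}(1+|x-a_j|)^{-d-s}\le C(1+t)^{-1-s},\qquad\sum_{j=1}^N\varpi_k(a_j)+\int_{\R^d}\omega\varpi_k\di x\le C.
\]
\end{lemma}

\begin{proof}
The points $a_j$ are separated and lie on a line. So the first sum is at most $C(1+t)^{1-d-s}$, and $d\ge2$. Let $\Sigma$ be a horizontal hyperplane or a sphere centered at the origin. Its area in any ball of radius $r$ is at most $Cr^{d-1}$. Therefore
\[
\int_\Sigma\omega\le C\sum_j(1+\dist(a_j,\Sigma))^{-1-s}\le C.
\]
The set $\Sigma_k$ is a union of at most two such surfaces. Integration over their parallel surfaces gives $\int\omega\varpi_k\le C$. Finally, $\varpi_k(a_j)\le C\int_{B_{1/2}(a_j)}\omega\varpi_k$.
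\end{proof}

We turn to the interaction \eqref{eq:heuristic}. Let $\Gamma_0$ be the convolution of
\[
t\mapsto c_0(t-1)^++(t-\tfrac43)^+,\qquad c_0:=\tfrac43+\tfrac{5s}d,
\]
with an even mollifier supported in $[-0.01,0.01]$. Then $\gamma_0:=\Gamma_0'$ is smooth and nondecreasing, and $\Gamma_0=\gamma_0=0$ on $[0,0.99]$. Given $\varphi\in C_c^\infty((-1,1);[0,1])$ and $\nu,\eta\in(0,0.01]$, we define the kernel
\[
\Kc(x):=\rho^{-D}\varphi\Big(\frac{|x_d|-\rho}{\eta\rho}\Big),\qquad\rho=\rho(x):=\frac{|x'|}{\nu},
\]
extended by zero to the axis. It is supported in the conical \emph{shell} $\{||x_d|-\rho|<\eta\rho\}$. For $r\in[\frac53,\frac94]$ and $\mu,\mu'\in[0.99,1.01]$ we put
\[
W(r):=\int_{\R^d}\Theta\big(\mu\Kc(x),\mu'\Kc(x-re_d)\big)\di x,\qquad\Theta(v,v'):=\Gamma_0(v+v')-\Gamma_0(v)-\Gamma_0(v').
\]
The short and the long gaps will lie in the disjoint intervals
\[
I_1:=[2\cdot1.4^{-1/D},\,2\cdot1.3^{-1/D}],\qquad I_2:=[2\cdot1.1^{-1/D},\,2\cdot0.9^{-1/D}].
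\]
Since $D>2$, both are contained in $(\frac53,\frac94)$.

\begin{lemma}\label{lem:pair}
There are $\varphi$ with $\varphi(0)=1$ and $\delta_1\in(0,0.01]$, depending only on $d$ and $s$, with the following property. If $\eta$, $|\mu-1|$ and $|\mu'-1|$ are at most $\delta_1$, then, for every $\nu$, the derivative $W'$ is positive at the left endpoints and negative at the right endpoints of $I_1$ and $I_2$.
\end{lemma}

\begin{proof}
The integrand of $W$ vanishes unless $x$ lies in both shells. It also vanishes for $\rho\ge\frac85$, because there $(\mu+\mu')\rho^{-D}<0.99$. The remaining points are given by
\[
x_d=\rho(1+\eta y),\qquad r-x_d=\rho(1+\eta y'),\qquad y,y'\in(-1,1).
\]
In these coordinates $\rho=r/(2+\eta y+\eta y')$ and $\mathrm d\rho\di x_d=\eta^2\rho^3r^{-1}\di y\di y'$. With $w_0(\rho;v,v'):=\rho^d\,\Theta(v\rho^{-D},v'\rho^{-D})$ we obtain
\[
W(r)=|S^{d-2}|\,\nu^{d-1}\eta^2\iint_{(-1,1)^2}w_0\Big(\frac r{2+\eta y+\eta y'};\mu\varphi(y),\mu'\varphi(y')\Big)\frac{\mathrm dy\di y'}{2+\eta y+\eta y'}.
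\]
The double integral does not depend on $\nu$. Its derivative in $r$ converges to $\partial_\rho w_0(r/2;1,1)$ as $\eta\to0$, $\mu,\mu'\to1$ and $\varphi\to1$ in measure. So it suffices to find the sign of this limit. With $t=\rho^{-D}$ we have
\[
\rho^{1-d}\partial_\rho w_0(\rho;1,1)=d\,\Theta(t,t)-Dt\,\frac{\mathrm d}{\mathrm dt}\Theta(t,t)=
\begin{cases}
d(c_0+\frac43)&\text{for }t=1.4,\\
s(5-4t)&\text{for }t\in\{1.3,\,1.1\},\\
-4s(c_0+1)t-d(c_0+\frac43)&\text{for }t=0.9.
\end{cases}
\]
Indeed, near these values $\Theta(t,t)$ equals $c_0+\frac43$, $\frac{5s}d+2t$ and $2(c_0+1)t-c_0-\frac43$, respectively. The signs for $t=1.4,\,1.3,\,1.1,\,0.9$ are $+,-,+,-$.
\end{proof}

We keep $\varphi$ and $\delta_1$ fixed from now on. Our next aim is to put a bump at each point $Ra_j$. Let $\kappa\in(0,1)$, $\ell\ge2$ and $R\ge8\ell$. We fix $g\in C^\infty(\R)$ with
\[
0\le g(t)\le(t^+)^p,\qquad g(t)=0\text{ for }t\le2\kappa,\qquad g(t)=t^p\text{ for }t\ge3\kappa.
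\]
Let $b:\R\to[0,\infty)$ be bounded, Lipschitz continuous, zero on $(-\infty,0]$ and smooth on $[0,\infty)$. The nonlinearity will be
\begin{equation}\label{eq:f}
f(t):=g(t)-t-R^{-D}b(R^Dt).
\end{equation}
Given a chain and $\phi\in X_\kappa:=\{\phi\in X\,|\,\norm\phi_\infty\le\kappa\}$, we write $Z_j:=Z(\cdot-Ra_j)$ and
\[
U:=\sum_j(\theta_\ell Q)(\cdot-Ra_j),\qquad u:=U+\phi,\qquad c_j:=\int_{\R^d}\phi Z_j\di x,\qquad S:=g(u)+\sum_jc_jZ_j.
\]
We consider the equation
\begin{equation}\label{eq:pinned}
u=G_{R\Omega}\big[S-R^{-D}b(R^Du)\big].
\end{equation}
It implies $A_Ku=f(u)+\sum_jc_jZ_j$ in $R\Omega$. The term $c_jZ_j$ is the external force on the $j$-th bump.

\begin{proposition}\label{prop:gluing}
For every sufficiently small $\kappa$ there are $\ell\ge2$, $\delta_2\in(0,\delta_0]$ and $R_1\ge8\ell$ such that $Q\le\kappa$ outside $B_{\ell/2}(0)$ and the following holds. Assume
\begin{equation}\label{eq:small}
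\norm{K-K^\circ}\le\delta_2,\qquad R\ge R_1,\qquad R^{-D}\norm b_\infty\le\kappa^2.
\end{equation}
Then for every chain $a$ there is a map $\Phi_a:X_\kappa\to X_\kappa$ whose fixed points solve \eqref{eq:pinned}. For fixed $\Omega$ and $N$, the map $(a,\phi)\mapsto\Phi_a(\phi)$ is continuous with respect to locally uniform convergence, and its range is equicontinuous.
\end{proposition}

\begin{proof}
In this proof $C$, $M$ and the constants in $O(\cdot)$ depend only on $d,s,p$. Put $q:=\min\{p,2\}$ and $T\phi:=\theta_\ell\,G^\circ(\theta_\ell\CV\phi)$. There is a continuous function $V$, vanishing at infinity, with $|\CV\phi|\le\norm\phi_\infty V$. Hence $T\to G^\circ\CV$ in operator norm as $\ell\to\infty$. By Lemma \ref{lem:invertible} there is $M$ such that $1+\norm{T(I-T)^{-1}}_{X\to X}\le M$ for all large $\ell$.

Let $T_j$ be the conjugate of $T$ under the translation by $Ra_j$, and $\mathbf T:=\sum_jT_j$. The function $T_j\phi$ is supported in $B_\ell(Ra_j)$ and depends only on the values of $\phi$ in this ball. These balls are disjoint. Thus $I-\mathbf T$ has the inverse $I+\sum_jT_j(I-T_j)^{-1}$, whose norm is at most $M$. We define
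\[
\Phi_a(\phi):=(I-\mathbf T)^{-1}\Big(G_{R\Omega}\big[S-R^{-D}b(R^Du)\big]-U-\mathbf T\phi\Big).
\]
Its fixed points solve \eqref{eq:pinned}. Equicontinuity and continuity follow from Lemma \ref{lem:resolvent}(i) and dominated convergence. It remains to prove that the expression in the large parentheses is $O(\kappa^q)$. Then $\Phi_a(X_\kappa)\subset X_\kappa$ for small $\kappa$, because $q>1$.

Given $\kappa$, we take $\ell$ so large that $Q\le\kappa$ and $G^\circ(Q^p+V)\le\kappa^q$ outside $B_{\ell/2}(0)$. We choose $\delta_2$ and $R_1$ such that $\norm{G-G^\circ}_{L^1}\le\kappa^q$ and $\int_{|h|\ge R_1/2}G^\circ\le\kappa^q$. Put
\[
S_j:=\Big(\theta_\ell\big(Q^p+\CV[\phi(\cdot+Ra_j)]\big)\Big)(\cdot-Ra_j).
\]
Then $S=\sum_jS_j+O(\kappa^q)$. In the balls $B_{\ell/2}(Ra_j)$ this follows from Taylor's formula and $|g(t)-(t^+)^p|\le(3\kappa)^p$. Outside of them $u\le2\kappa$, so $S=0$, while $|\sum_jS_j|\le C\kappa^p$.

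Let $x\in\R^d$, and let $Ra_i$ be a center closest to $x$. The sum $\sum_{j\ne i}S_j$ is bounded by $C$ and vanishes in $B_{R/2}(x)$. By the choice of $R_1$ and $\ell$, and since $G^\circ(\theta_\ell Q^p)=Q+O(\kappa^p)$,
\begin{align*}
G^\circ\Big[\sum_jS_j\Big](x)&=G^\circ S_i(x)+O(\kappa^q)=\theta_\ell(x-Ra_i)\,G^\circ S_i(x)+O(\kappa^q)\\
&=U(x)+\mathbf T\phi(x)+O(\kappa^q).
\end{align*}
By the choice of $\delta_2$ we may replace $G^\circ$ by $G$ on the left-hand side. Since $U+\mathbf T\phi$ vanishes outside $R\Omega$, Lemma \ref{lem:resolvent}(i) allows us to replace $G$ by $G_{R\Omega}$. The term containing $b$ is at most $\kappa^2$.
\end{proof}

\begin{lemma}\label{lem:fixedpoint}
Let $\kappa$ be sufficiently small, assume \eqref{eq:small} and $K>0$, and let $\phi$ be a fixed point of $\Phi_a$.
\begin{enumerate}[(i)]
\item $S$ is nonnegative and supported in $\bigcup_jB_\ell(Ra_j)$. The masses $m_j:=\int_{B_\ell(Ra_j)}S$ satisfy
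\begin{equation}\label{eq:masses}
|m_j-m|\le\delta_1m.
\end{equation}
\item $u\in H^s(\R^d)\cap C^\infty(R\Omega)$, $u>0$ in $R\Omega$, and
\begin{equation}\label{eq:decay}
u(x)\le C\sum_j(1+|x-Ra_j|)^{-D}.
\end{equation}
Here $C$ depends only on $d,s,p,\ell$ and an upper bound for $K$ on $S^{d-1}$.
\item $\int u\,\partial_dZ_j\di x\neq0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\supp Z_j$ the function $g(u)$ is bounded below by a positive constant, and $|c_j|\le C\kappa$. This gives $S\ge0$. We have $\int Z=0$, and in $B_\ell(0)$
\[
\1_{\{Q\ge4\kappa\}}(Q-\kappa)^p\le g(u(\cdot+Ra_j))\le\1_{\{Q>\kappa\}}(Q+\kappa)^p.
\]
The integrals of both bounds over $\R^d$ tend to $m$ as $\kappa\to0$, and both bounds vanish outside $B_\ell(0)$.

(ii) Since $b,S\ge0$, we have $u\le GS$. So \eqref{eq:decay} follows from Lemma \ref{lem:resolvent}(iii). Moreover $R^{-D}b(R^Du)\le\mathrm{Lip}(b)\,u^+$. Hence the function in brackets in \eqref{eq:pinned} is square integrable and vanishes at infinity. Thus $u\in H^s(\R^d)$, and $u$ vanishes at infinity. By interior regularity the equation holds pointwise. Suppose $u\le0$ somewhere in $R\Omega$. Then $u$ has a global minimum at some $x_0\in R\Omega$ with $u(x_0)\le0$. As $K>0$ and $u$ is not constant, $A_Ku(x_0)<0$. This contradicts $A_Ku(x_0)=S(x_0)-u(x_0)\ge0$. Smoothness now follows by bootstrapping.

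(iii) The integral equals $-\int\theta(\partial_dQ)^2+O(\kappa)$.
\end{proof}

Now we construct the kernel and the nonlinearity. Given a kernel $K_*$, a function $\gamma$, a chain and numbers $m_j$ satisfying \eqref{eq:masses}, we define for $0\le k<N$
\begin{equation}\label{eq:Fk}
H_k:=\sum_{j>k}m_jK_*(\cdot-a_j),\qquad H:=H_0,\qquad F_k:=\int_{\R^d}\big(\gamma(H_k)-\1_\Omega\gamma(H)\big)\,\partial_dH_k\di x.
\end{equation}
The number $F_k$ will turn out to be the limiting upward force on the bumps $k+1,\dots,N$. Our kernel will satisfy
\begin{equation}\label{eq:gap}
K_*(h)=0\quad\text{for }|h'|<5\sigma|h_d|
\end{equation}
with some $\sigma\in(0,10^{-5}]$. We put $\CB:=\bigcup_jB_\sigma(a_j)$. By \eqref{eq:gap}, in $B_\sigma(a_j)$ we have $H_k=H$ if $j>k$ and $H_k=0$ if $j\le k$. So the integrand in \eqref{eq:Fk} vanishes on $\CB$, and $F_k$ is well defined.

\begin{proposition}\label{prop:design}
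Let $\delta_3>0$. There are $P>0$, a kernel $K_*$ with \eqref{eq:gap} and $\norm{K_*-K^\circ}<\delta_3$, and a function $\gamma\in C^\infty([0,\infty))$ with $\gamma(0)=0$, $0<\gamma'\le1$ and $\gamma'=1$ near infinity, such that the following holds. For every chain and all $m_j$ with \eqref{eq:masses} there are numbers $\Pi_0,\dots,\Pi_N$ with
\[
|F_k-(\Pi_k-\Pi_N)|\le P\qquad\text{for }0\le k<N
\]
and with the following properties.
\begin{enumerate}[(i)]
\item Let $1\le k<N$. If $r_k$ is the left endpoint of $I_1$ or $I_2$, then $\Pi_k\ge10P$. If it is the right endpoint of $I_1$ or $I_2$, then $\Pi_k\le-10P$.
\item Let $k\in\{0,N\}$. Then $\Pi_k\ge0$. If $r_k=\frac14$, then $\Pi_k\ge10P$. If $r_k\ge2$, then $\Pi_k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the kernel.} Let $\Kb$ be a kernel with $\Kb\le K^\circ$ which vanishes for $|h'|\le\sqrt\nu|h_d|$ and equals $K^\circ$ for $|h'|\ge2\sqrt\nu|h_d|$. We fix $\nu\le10^{-4}$ with $\norm{\Kb-K^\circ}<\delta_3/2$ and put $\sigma:=\nu/10$. Write $\mu_j:=m_j/m$. Next we fix $\Lambda$ so large that for all chains
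\begin{equation}\label{eq:background}
\Lambda^{-1}\sum_j\mu_j\Kb(\cdot-a_j)\le0.1\quad\text{outside }\CB.
\end{equation}
Since $\norm\Kc\to0$ as $\eta\to0$, we can then fix $\eta\le\delta_1$ with $\Lambda\norm\Kc<\delta_3/2$. The kernel $K_*:=\Kb+\Lambda\Kc$ satisfies \eqref{eq:gap} and $\norm{K_*-K^\circ}<\delta_3$.

\textbf{Step 2: only the shells interact.} Put $h_k:=H_k/(m\Lambda)$ and $h_k^{\rm c}:=\sum_{j>k}\mu_j\Kc(\cdot-a_j)$. We claim that
\begin{equation}\label{eq:model}
\int_{\R^d}\big(\gamma_0(h_k)-\1_\Omega\gamma_0(h_0)\big)\partial_dh_k\di x
=\int_{\R^d}\big(\gamma_0(h_k^{\rm c})-\gamma_0(h_0^{\rm c})\big)\partial_dh_k^{\rm c}\di x+\int_{\Omega^c}\gamma_0(h_0^{\rm c})\,\partial_dh_k^{\rm c}\di x.
\end{equation}
Let $E_j$ be the part of the shell with vertex $a_j$ in which $\rho<\frac85$, and let $E:=\bigcup_jE_j$. A point lies in at most $2+3\eta\rho$ of the shells. So for $\rho\ge\frac85$ we have $h_0^{\rm c}\le1.01(2+3\eta\rho)\rho^{-2}<0.81$. Together with \eqref{eq:background} this gives $h_0^{\rm c}\le h_0<0.99$ outside $E\cup\CB$. All integrands in \eqref{eq:model} vanish there, and they also vanish on $\CB$. For $x\in E_j$ we have
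\begin{equation}\label{eq:Ej}
|x'|<2\nu,\qquad|x_d-t_j|<1.616,\qquad|x_d-t_i|>\tfrac1{20}\ \text{ for }i\ne j.
\end{equation}
Since $2\nu\le\sqrt\nu/20$, this gives $\Kb(x-a_i)=0$ for $i\ne j$. The same holds for $i=j$, because $\Kb$ vanishes on the shell. Hence $h_k=h_k^{\rm c}$ in the open set $E$ for all $k$, and \eqref{eq:model} follows.

\textbf{Step 3: evaluation.} By \eqref{eq:Ej}, the sets $E_i$ and $E_j$ are disjoint if $|i-j|\ge2$. The first integral on the right-hand side of \eqref{eq:model} is zero for $k=0$. For $k\ge1$ its integrand vanishes outside $E_k\cap E_{k+1}$, and in this set only the terms $j=k,k+1$ contribute to $h_0^{\rm c}$. So this integral equals $\widetilde\Pi_k:=W'(r_k)$, with $\mu=\mu_k$ and $\mu'=\mu_{k+1}$.

A point of $E\setminus\Omega$ satisfies $x_d<t_1$ or $x_d>t_N$. By \eqref{eq:Ej} it belongs only to $E_1$ in the first case and only to $E_N$ in the second. If $r_0<\infty$, the lower part of $\partial\Omega$ over $\{|x'|<2\nu\}$ is a graph $x_d=t_1-r(x')$, where $r$ is radial, $r_0-\nu\le r\le r_0$ and $|\nabla r|\le1$. We put
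\[
\widetilde\Pi_0:=\int_{\{|x'|<2\nu\}}\Gamma_0\big(\mu_1\Kc(x',r(x'))\big)\di x'\ge0,
\]
and $\widetilde\Pi_0:=0$ if $r_0=\infty$. We define $\widetilde\Pi_N$ in the same way, using $a_N$ and the upper part of $\partial\Omega$. Integration in $x_d$ shows that the last integral in \eqref{eq:model} equals $\widetilde\Pi_0-\widetilde\Pi_N$ for $k=0$ and $-\widetilde\Pi_N$ for $k\ge1$. Thus \eqref{eq:model} equals $\widetilde\Pi_k-\widetilde\Pi_N$ in all cases.

If $r_0\ge2$, then $\widetilde\Pi_0=0$ by \eqref{eq:Ej}. If $r_0=\frac14$, there is $x'$ with $|x'|/\nu=r(x')\in[\frac15,\frac14]$. At this point $\Kc(x',r(x'))\ge4^D$. By uniform continuity, $\widetilde\Pi_0$ is then bounded below by a positive constant which does not depend on $\Omega$ or on the chain. The same applies to $\widetilde\Pi_N$. By Lemma \ref{lem:pair} and continuity in $(\mu,\mu')$, there is $\widetilde P>0$ such that the numbers $\widetilde\Pi_k$ satisfy (i) and (ii) with $\widetilde P$ in place of $P$.

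\textbf{Step 4: the function $\gamma$.} Outside $\CB$ we have $H+|\partial_dH_k|\le C\omega$. In particular, $H$ is bounded there by a constant $t_*$ independent of the chain. By Lemma \ref{lem:weights} we have $H\le C\varpi_k$ on $\Omega^c$. For $k\ge1$ the same lemma gives, outside $\CB$, the bound $H-H_k\le C\varpi_k$ above the hyperplane $\{2x_d=t_k+t_{k+1}\}$ and $|\partial_dH_k|\le C\varpi_k$ below it. Therefore
\[
\int_{\R^d}|H_k-\1_\Omega H|\,|\partial_dH_k|\di x\le C\int_{\R^d}\omega\varpi_k\di x\le C_1.
\]
On $[0,t_*]$ we define
\[
\gamma(t):=\lambda\Big(\frac1{m\Lambda}\gamma_0\Big(\frac t{m\Lambda}\Big)+\frac{\widetilde P}{C_1}\,t\Big),
\]
with $\lambda>0$ so small that $\gamma'\le\frac12$. We extend $\gamma$ to $[0,\infty)$ with the required properties. Only the values on $[0,t_*]$ enter \eqref{eq:Fk}. The claim follows with $P:=\lambda\widetilde P$ and $\Pi_k:=\lambda\widetilde\Pi_k$.
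\end{proof}

Let $\kappa,\ell,\delta_2$ be as in Proposition \ref{prop:gluing} and Lemma \ref{lem:fixedpoint}. Let $K_*$ and $\gamma$ be as in Proposition \ref{prop:design}, with $\delta_3\le\delta_2/2$. We define
\begin{equation}\label{eq:choice}
\varepsilon:=R^{-2s},\qquad K:=K_*+\varepsilon^2K^\circ,\qquad\beta:=\gamma^{-1},\qquad b(t):=\beta(t^+)-t^+.
\end{equation}
Then $K>0$, the function $b$ has the properties listed before \eqref{eq:f}, and \eqref{eq:small} holds for large $R$. For a chain $a$, $\phi\in X_\kappa$ and $0\le k<N$ we put
\begin{equation}\label{eq:trueforce}
\CF_k(a,\phi):=-R^{2D+1-d}\sum_{j>k}c_j\int_{\R^d}u\,\partial_dZ_j\di x.
\end{equation}
The next result is the heart of the proof. It identifies these sums with the explicit quantities \eqref{eq:Fk}.

\begin{proposition}\label{prop:force}
Let $\phi$ be a fixed point of $\Phi_a$, and let $F_k$ be formed with the masses from Lemma \ref{lem:fixedpoint}. Then $\CF_k(a,\phi)-F_k\to0$ as $R\to\infty$, uniformly in $\Omega$, $N$, $a$, $\phi$ and $k$. If $\Omega=\R^d$, then $\CF_0(a,\phi)=0$.
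\end{proposition}

\begin{proof}
All constants are independent of $R$, $\Omega$, $N$, $a$, $\phi$ and $k$, and all terms $o(1)$ are uniform in the last five. We assume $\ell/R<\sigma/2$. The function $w(x):=R^Du(Rx)$ satisfies
\begin{equation}\label{eq:w}
\varepsilon A_Kw+\beta(w)=R^DS(R\,\cdot)\ \text{ in }\Omega,\qquad0\le w\le C\sum_j\big(R^{-1}+|\cdot-a_j|\big)^{-D}.
\end{equation}
The right-hand side of the equation is supported in $\bigcup_jB_{\sigma/2}(a_j)$. Outside this set $w\le C\omega\le C$.

\textbf{Step 1: the bumps act as point masses.} We claim that for $v\in C^1(\overline{B_\sigma(a_j)})$
\begin{equation}\label{eq:pointmass}
\varepsilon\int_{B_\sigma(a_j)}wv\di x=m_jv(a_j)+o(1)\norm v_{C^1(B_\sigma(a_j))}.
\end{equation}
By \eqref{eq:w}, the integral of $\varepsilon w$ over any unit ball is at most $C$, and
\[
\varepsilon\int_{B_\sigma(a_j)}|x-a_j|\,w\di x\le C\varepsilon+C\varepsilon\int_{\R^d}(R^{-1}+|x|)^{-d-s}\di x\le CR^{-s}.
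\]
So it suffices to treat $v=1$. We test the equation with $\varepsilon\zeta$, where $\zeta:=\theta_{2\sigma}(\cdot-a_j)$. Since $|A_K\zeta|\le C(1+|\cdot-a_j|)^{-D}$ and $b$ is bounded,
\[
\varepsilon\int w\zeta=m_j-\varepsilon\int b(w)\zeta-\varepsilon^2\int w\,A_K\zeta=m_j+O(\varepsilon).
\]
As $w\le C$ on $\supp\zeta\setminus B_\sigma(a_j)$, this proves \eqref{eq:pointmass}.

\textbf{Step 2: the tails.} We claim that for every fixed $r\in(0,\sigma/2]$
\begin{equation}\label{eq:tail}
\beta(w(x_0))=H(x_0)+o(1),\qquad w(x_0)=\gamma(H(x_0))+o(1),
\end{equation}
uniformly for $x_0\notin\CB$ with $B_r(x_0)\subset\Omega$. The function $\widetilde w:=\theta_r(\cdot-x_0)w$ is smooth and bounded by $C$. For $x\in B_{r/4}(x_0)$ the equation gives
\[
\varepsilon A_K\widetilde w(x)+\beta(w(x))=\varepsilon\int_{\R^d}w(y)\big(1-\theta_r(y-x_0)\big)K(x-y)\di y=H(x)+o(1).
\]
Here we used \eqref{eq:pointmass} in each ball $B_\sigma(a_j)$. The complement of $\CB$ contributes $O(\varepsilon)$.

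Let $v(x):=\varepsilon^{-1/2}(1-e^{-|x-x_0|^2})$. The function $\widetilde w-v$ attains its global maximum at a point $x_1$ with $|x_1-x_0|\le C\varepsilon^{1/4}$. We have $w(x_0)\le w(x_1)$ and $A_K\widetilde w(x_1)\ge A_Kv(x_1)\ge-C\varepsilon^{-1/2}$. Since $\beta$ is increasing and $|\nabla H|\le C$ near $x_0$,
\[
\beta(w(x_0))\le\beta(w(x_1))\le H(x_0)+o(1).
\]
The minimum of $\widetilde w+v$ gives the opposite inequality. As $\gamma$ is Lipschitz continuous, \eqref{eq:tail} follows.

\textbf{Step 3: quadratic expressions.} Put $M_0(x,y):=(1+|x-y|)^{-d-s}(\varpi_k(x)+\varpi_k(y))$. By Lemma \ref{lem:weights},
\begin{equation}\label{eq:M0}
\sum_{i,j}M_0(a_i,a_j)+\sum_j\int M_0(a_j,y)\di y+\iint\omega(x)\omega(y)\big(1+|x-y|^{2-D}\big)M_0(x,y)\di x\di y\le C.
\end{equation}
We call a symmetric function $M(x,y)$ admissible if
\begin{align*}
|M|&\le C(1+|x-y|^{2-D})M_0&&\text{for all }x,y,\\
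|M|+|\nabla_xM|&\le CM_0&&\text{for }x\in\CB,\\
|M|&\le C\varepsilon^2M_0&&\text{for }x,y\in\CB.
\end{align*}
For such $M$ we claim that
\begin{equation}\label{eq:bilinear}
\frac\varepsilon2\iint w(x)w(y)M(x,y)\di x\di y=\sum_jm_j\int_{\Omega\setminus\CB}\gamma(H(y))M(a_j,y)\di y+o(1).
\end{equation}
By \eqref{eq:M0}, the sets $\CB\times\CB$ and $\CB^c\times\CB^c$ contribute $O(\varepsilon)$. By \eqref{eq:pointmass} and \eqref{eq:M0}, the remaining part equals $\sum_jm_j\int_{\Omega\setminus\CB}w(y)M(a_j,y)\di y+o(1)$. Now we replace $w$ by $\gamma(H)$. By \eqref{eq:tail} this causes an error $o(1)$ outside the layer $\{y\in\Omega\,|\,\dist(y,\partial\Omega)<r\}$. In this layer both functions are bounded. It meets each unit ball in a set of measure at most $Cr$, and $M_0(a_j,\cdot)$ changes by a bounded factor on unit balls. So the layer contributes at most $Cr$. Since $r$ is arbitrary, \eqref{eq:bilinear} follows.

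\textbf{Step 4: a local Pohozaev identity.} Let $\chi:=\chi_1\chi_2$, with smooth functions $0\le\chi_1,\chi_2\le1$ whose derivatives are uniformly bounded, chosen as follows. If $k=0$, then $\chi_1:=1$. Otherwise $\chi_1$ depends only on $x_d$ and increases from $0$ to $1$ within distance $\frac18$ of $\frac12(t_k+t_{k+1})$. The function $\chi_2$ equals $0$ where $\dist(\cdot,\Omega^c)\le\frac1{16}$ and $1$ where $\dist(\cdot,\Omega^c)\ge\frac18$. In $B_{1/8}(a_j)$ we then have $\chi=1$ if $j>k$ and $\chi=0$ if $j\le k$. For an even function $L$ we write
\[
J_L(x,y):=\big(\partial_d\chi(x)+\partial_d\chi(y)\big)L(x-y)+\big(\chi(x)-\chi(y)\big)(\partial_dL)(x-y).
\]
With $B(t):=\int_0^t\beta$ we claim that
\begin{equation}\label{eq:pohozaev}
\CF_k=-\frac\varepsilon4\iint\big(w(x)-w(y)\big)^2J_K(x,y)\di x\di y-\int B(w)\,\partial_d\chi\di x.
\end{equation}
For identities of this type for the fractional Laplacian see Djitte, Fall and Weth \cite{DFW}.

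Let $\Psi(t):=\int_0^tR^Df(R^{-D}\tau)\di\tau$. The equation reads $\varepsilon A_Kw-\Psi'(w)=R^D\sum_jc_jZ_j(R\,\cdot)$. We multiply it by $\chi_n\partial_dw$, where $\chi_n:=\chi\theta_n$ with $n$ large, and integrate. The right-hand side gives $\CF_k$. The nonlinear term gives $\int\Psi(w)\partial_d\chi_n$. For the truncated kernel $L=(1-\theta_r)K$, integration by parts in $x$ yields
\[
\int\chi_n\,\partial_dw\,A_Lw\di x=-\frac12\iint\big(w(x)-w(y)\big)^2\,\partial_{x_d}\big[\chi_n(x)L(x-y)\big]\di x\di y.
\]
We symmetrize in $x$ and $y$. The resulting kernels are bounded by $C|x-y|^{-D}$, uniformly in $r$ and $n$. Since $w\in H^s(\R^d)$ and $\Psi(w)\in L^1(\R^d)$, we may let $r\to0$ and then $n\to\infty$. On $\supp\nabla\chi$ we have $\Psi(w)=-B(w)$. This proves \eqref{eq:pohozaev}. If $\Omega=\R^d$ and $k=0$, then $\chi=1$, and hence $\CF_0=0=F_0$. We exclude this case from now on.

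\textbf{Step 5: short jumps are negligible.} Let $0\le\psi\le1$ be smooth with $|\nabla\psi|\le C$, equal to $1$ in the $\sigma$-neighborhood of $\supp\nabla\chi$, and supported in its $2\sigma$-neighborhood. The support of $\psi$ has a fixed positive distance from $\CB$ and from $\Omega^c$, and $\varpi_k\ge c>0$ there. Hence $M(x,y):=(\psi(x)-\psi(y))^2K(x-y)$ is admissible and $\int\psi^2\omega\le C$. We test \eqref{eq:w} with $\psi^2w$ and use \eqref{eq:bilinear} and \eqref{eq:tail}. This gives
\begin{align*}
\frac\varepsilon2\iint\big((\psi w)(x)-(\psi w)(y)\big)^2K(x-y)\di x\di y
&=-\int\psi^2w\beta(w)+\frac\varepsilon2\iint w(x)w(y)M(x,y)\di x\di y\\
&=\int\psi^2\big(\gamma(H)H-w\beta(w)\big)+o(1)=o(1).
\end{align*}
By the lower bound on the symbol of $A_K$, the same is true with $|x-y|^{-D}$ in place of $K(x-y)$. We have $|J_{\theta_\sigma K}|\le C|x-y|^{-D}$, and $J_{\theta_\sigma K}(x,y)=0$ unless $\psi(x)=\psi(y)=1$. So in \eqref{eq:pohozaev} we may replace $K$ by $L:=(1-\theta_\sigma)K$, at the cost of an error $o(1)$.

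\textbf{Step 6: long jumps.} We have
\begin{equation}\label{eq:J}
J_L(x,y)=\partial_d\chi(x)L(x-y)+\partial_{y_d}\big[(\chi(y)-\chi(x))L(y-x)\big].
\end{equation}
Thus $\int J_L(x,y)\di y=\partial_d\chi(x)\int L$. When we expand the square in \eqref{eq:pohozaev}, the terms $w(x)^2$ and $w(y)^2$ therefore contribute $O(\varepsilon)$.

The function $J_L$ is admissible. Indeed, $\varpi_k\ge c$ on $\supp\nabla\chi$. If $\chi(x)\ne\chi(y)$, then $\dist(x,\Sigma_k)\le1+|x-y|$, and hence $(1+|x-y|)^{-D-1}\le CM_0(x,y)$. This gives the first two conditions. For the third, $J_L(x,y)=0$ if $x$ and $y$ lie in the same ball of $\CB$. If they lie in different balls, then $L=\varepsilon^2K^\circ$ near $x-y$ by \eqref{eq:gap}.

By \eqref{eq:J}, the sum $\sum_jm_jJ_L(a_j,\cdot)$ equals $\partial_d(\chi H-H_k)$ up to an error bounded by $C\varepsilon^2\sum_jM_0(a_j,\cdot)$. Now \eqref{eq:bilinear} and \eqref{eq:tail} yield
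\[
\CF_k=\int_{\CB^c}\Big[\1_\Omega\gamma(H)\,\partial_d(\chi H-H_k)-B(\gamma(H))\,\partial_d\chi\Big]\di x+o(1).
\]
The function $\Gamma(t):=t\gamma(t)-B(\gamma(t))$ satisfies $\Gamma'=\gamma$. Hence the integrand equals
\[
\partial_d\big[\chi\Gamma(H)-\Gamma(H_k)\big]+\big(\gamma(H_k)-\1_\Omega\gamma(H)\big)\partial_dH_k.
\]
The function $\chi\Gamma(H)-\Gamma(H_k)$ vanishes on $\CB$ and belongs to $W^{1,1}(\R^d)$. So the first term integrates to zero, and the second one integrates to $F_k$.
\end{proof}

\section{Proof of symmetry breaking}\label{sec:proof}

\textbf{Proof of Theorem \ref{th:main}:} We choose the parameters in the following order. First we fix $\kappa<Q(0)/4$ with $(3\kappa)^p+\kappa^2<\delta$, so small that Proposition \ref{prop:gluing} and Lemma \ref{lem:fixedpoint} apply. This determines $g$, $\ell$, $\delta_2$ and $R_1$. Then we take $K_*$, $\gamma$ and $P$ from Proposition \ref{prop:design}, with $\delta_3:=\frac12\min\{\delta,\delta_2\}$. Finally we define $K$ and $f$ by \eqref{eq:choice} and \eqref{eq:f}. Here $R$ is so large that \eqref{eq:close} and \eqref{eq:small} hold, that $R\dist(I_1,I_2)>4\ell$, and that $|\CF_k-F_k|\le P$ in Proposition \ref{prop:force}. Note that $f(0)=0$ and $f'(0)=-\beta'(0)<0$. For every chain $a$ and every fixed point $\phi$ of $\Phi_a$ we now have
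\begin{equation}\label{eq:final}
|\CF_k(a,\phi)-(\Pi_k-\Pi_N)|\le2P\qquad\text{for }0\le k<N.
\end{equation}

We use the following variant of the Poincar\'e--Miranda theorem. Fix $\Omega$ and $N$. Let the chain $a(z)$ depend continuously on $z\in[0,1]^n$, and let $E_1,\dots,E_n$ be real functions of $(z,\phi)$ which are continuous with respect to locally uniform convergence. Assume that, whenever $\phi=\Phi_{a(z)}(\phi)$,
\begin{equation}\label{eq:miranda}
E_i(z,\phi)>0\ \text{ if }z_i=0,\qquad E_i(z,\phi)<0\ \text{ if }z_i=1.
\end{equation}
Then there is $(z,\phi)$ with $\phi=\Phi_{a(z)}(\phi)$ and $E_i(z,\phi)=0$ for all $i$. To see this, let $\pi$ be the nearest point projection of $\R^n$ onto $[0,1]^n$ and consider
\[
(z,\phi)\mapsto\big(\pi(z+E(z,\phi)),\,\Phi_{a(z)}(\phi)\big).
\]
This is a continuous self-map of the closed convex subset $[0,1]^n\times X_\kappa$ of the Fr\'echet space $\R^n\times C(\R^d)$. Its range is relatively compact by Proposition \ref{prop:gluing}. The Schauder--Tychonoff theorem provides a fixed point. By \eqref{eq:miranda} it satisfies $z\in(0,1)^n$, and therefore $E=0$.

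The functions $\CF_k$ are continuous in the required sense by \eqref{eq:trueforce}. Given a word $(i_1,\dots,i_{N-1})\in\{1,2\}^{N-1}$, we let the gap $r_k$ run through $I_{i_k}$. Each interval of parameters is identified with $[0,1]$ by the increasing affine map.

\emph{The whole space.} Let $\Omega=\R^d$ and $t_1=0$. Here $\Pi_N=0$. By \eqref{eq:final} and Proposition \ref{prop:design}(i), the functions $E_k:=\CF_k$, $1\le k<N$, satisfy \eqref{eq:miranda}. We also know that $\CF_0=0$ at every fixed point. So there is a fixed point with $\CF_0=\dots=\CF_{N-1}=0$. By \eqref{eq:trueforce} and Lemma \ref{lem:fixedpoint}(iii), all $c_j$ vanish. Thus $u$ solves \eqref{eq:problem} in $\R^d$. By Lemma \ref{lem:fixedpoint}(ii) it belongs to $H^s(\R^d)$ and vanishes at infinity.

\emph{The ball.} Let $\Omega=B_\varrho(0)$ with $\varrho\ge10$, and let $N:=\lfloor\varrho/2\rfloor$. Then
\[
l:=r_0+r_N=2\varrho-(r_1+\dots+r_{N-1})\ge4.
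\]
We use $r_0\in[\frac14,l-\frac14]$ as an additional parameter and put
\[
E_0:=\CF_0,\qquad E_k:=\CF_k+(-\CF_0)^+\quad\text{for }1\le k<N.
\]
By \eqref{eq:final} and Proposition \ref{prop:design}(ii), we have $E_0\ge8P$ if $r_0=\frac14$ and $E_0\le-8P$ if $r_N=\frac14$. One of $r_0$ and $r_N$ is at least $2$, so one of the nonnegative numbers $\Pi_0$ and $\Pi_N$ vanishes. Hence $(\Pi_N-\Pi_0)^+=\Pi_N$, and $|E_k-\Pi_k|\le4P$ for $k\ge1$. This proves \eqref{eq:miranda}. At a common zero of the $E_k$ all $\CF_k$ vanish. As before, $u$ solves \eqref{eq:problem} in $B_{R\varrho}(0)$.

\emph{The half-space.} Let $\Omega=\R^d_+$, so that $\Pi_N=0$. We fix an infinite word $(i_k)_{k\ge1}$ and use its first $N-1$ letters. The additional parameter is $r_0\in[\frac14,2]$. The functions $E_k:=\CF_k-5P$, $0\le k<N$, are at least $3P$ at the left endpoints and at most $-3P$ at the right endpoints. So there is a fixed point with $\CF_0=\dots=\CF_{N-1}$. This means $c_1=\dots=c_{N-1}=0$. An external force acts only on the last bump, and it presses the chain against the boundary.

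Call the resulting function $u_N$. By \eqref{eq:pinned} and Lemma \ref{lem:resolvent}(i), the sequence $(u_N)$ is bounded and equicontinuous. Along a subsequence each point $a_j$ converges, and $u_N$ converges locally uniformly to a function $u\ge0$. The support of the remaining force escapes to infinity. Hence $u=G_{\R^d_+}[f(u)+u]$. As in Lemma \ref{lem:fixedpoint}(ii), $u$ is positive and smooth in $\R^d_+$, so it solves \eqref{eq:problem}. The bounds $|u-U|\le\kappa$ and \eqref{eq:decay} pass to the limit, where the sums become infinite. In particular, $u\to0$ as $|x'|\to\infty$.

\emph{The shape of the solutions.} In all three cases
\[
u(Ra_j)>\tfrac12Q(0)\ \text{ for all }j,\qquad u<\tfrac12Q(0)\ \text{ outside }\textstyle\bigcup_jB_\ell(Ra_j).
\]
So each ball $B_\ell(Ra_j)$ contains a local maximum, and $u$ is not monotone in $x_d$. The projection of $\{u>\frac12Q(0)\}$ onto the $x_d$-axis consists of clusters of diameter at most $2\ell$, one for each $j$. The distance between the $k$-th cluster and the next one lies in $[Rr_k-2\ell,Rr_k]$. By the choice of $R$, the word can therefore be read off from $u$. It is unchanged by translations. It is reversed by the reflection in a point or in a hyperplane $\{x_d=\lambda\}$.

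For $N\ge3$ there are $2^{N-2}$ words with $i_1\ne i_{N-1}$, and none of them equals its reverse. This proves (b). It also proves (a), with $\varrho_0:=10R$ and $c:=1/(5R)$, because $\lfloor\varrho/2\rfloor-2\ge\varrho/5$ for $\varrho\ge10$. Different infinite words give different solutions in the half-space, which proves (c).\qed

\medskip
\textbf{Proof of Corollary \ref{cor:ball}:} Put $\varrho:=\lambda^{1/(2s)}$. If $u$ solves \eqref{eq:problem} in $B_\varrho(0)$, then $v:=u(\varrho\,\cdot)$ solves $A_Kv=\lambda f(v)$ in $B_1(0)$. Now apply Theorem \ref{th:main}(a).\qed

\appendix

\section{}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
(i) The bound by $1$ and the exterior condition are clear. The strong Markov property gives
\[
G_\Omega F(x)=GF(x)-\mathbb E_x\big[e^{-\tau_\Omega}GF(Y_{\tau_\Omega})\big],
\]
which implies the comparison with $GF$. The Dirichlet form of $(Y_t)$ has the domain $H^s(\R^d)$, and $G_\Omega$ is the $1$-resolvent of its part on $\Omega$, see \cite[Section 4.4]{FOT}. So for $F\in L^2(\R^d)$ the function $G_\Omega F$ lies in $H^s(\R^d)$ and solves the equation weakly. For bounded $F$ the distributional equation follows by truncation and dominated convergence.

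It remains to prove the equicontinuity. Let $v:=G_\Omega F$ with $|F|\le1$. Then $|v(x)|\le\mathbb E_x[1-e^{-\tau_\Omega}]$. The convex set $\Omega$ lies in a half-space whose boundary has distance $r:=\dist(x,\Omega^c)$ from $x$. The normal component of $(Y_t)$ is a one-dimensional symmetric stable process whose scale is bounded below. Hence $\tau_\Omega$ is stochastically dominated by $Cr^{2s}\tau$, with a fixed finite random variable $\tau$. Thus $v(x)\to0$ uniformly as $r\to0$. On the other hand, let $p_t$ be the transition density. By the Markov property,
\[
|v(x)-e^{-t}p_t*v(x)|\le t+\mathbb P_x(\tau_\Omega\le t).
\]
The right-hand side tends to zero with $t$, uniformly at any fixed distance from $\Omega^c$. For fixed $t$ the functions $p_t*v$ are uniformly equicontinuous, because $p_t\in L^1(\R^d)$. The two estimates together give the claim.

(ii) Let $\norm{K-K^\circ}\to0$. The symbols converge pointwise and are bounded below by $\frac12|\xi|^{2s}$. By Fourier inversion, $p_1$ converges pointwise to the density $p_1^\circ$ belonging to $K^\circ$. By Scheff\'e's lemma it converges in $L^1$. Scaling gives $\norm{p_t-p_t^\circ}_{L^1}=\norm{p_1-p_1^\circ}_{L^1}$, and $G=\int_0^\infty e^{-t}p_t\di t$.

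(iii) Let $v(x):=(1+|x|^2)^{-D/2}$. Then
\[
\int_{\R^d}|2v(x)-v(x+h)-v(x-h)|\,|h|^{-D}\di h\le Cv(x).
\]
This follows from Taylor's formula for $2|h|\le1+|x|$, and from $v\in L^1(\R^d)$ for the remaining $h$. Hence $v_r:=v(\cdot/r)$ satisfies $|A_Kv_r|\le Cr^{-2s}\sup_{S^{d-1}}K\cdot v_r\le\frac12v_r$ for large $r$. Therefore $v_r=G(A_K+1)v_r\ge\frac12Gv_r$.
\end{proof}

\section{}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:invertible}]
The operator $G^\circ\CV$ maps the unit ball of $X$ to a set of equicontinuous functions which vanish uniformly at infinity. So it is compact, and it suffices to show that $\phi=G^\circ\CV\phi$ implies $\phi=0$.

Write $pQ^{p-1}=V_1+V_2$, where $V_1$ has compact support and $|V_2|\le\frac12$. Then $(I-G^\circ V_2)\phi\in L^2\cap L^\infty$. The Neumann series of $G^\circ V_2$ converges in both spaces, so $\phi\in L^2(\R^d)$. Consequently $\phi\in H^{2s}(\R^d)$ and
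\[
\big((-\Delta)^s+1-pQ^{p-1}\big)\phi=\Big(\int\phi Z\Big)Z.
\]
We test this equation with $\partial_dQ$. Since $\int Z\,\partial_dQ>0$, we obtain $\int\phi Z=0$. By Theorem \ref{th:FLS}, $\phi$ is a linear combination of $\partial_1Q,\dots,\partial_dQ$. It is even in $x'$, so it is a multiple of $\partial_dQ$. Now $\int\phi Z=0$ gives $\phi=0$.
\end{proof}

\end{document}
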